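\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Equations with convex trace slices]{Evans--Krylov estimates for fully nonlinear equations with convex trace slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior $C^{2,\alpha}$ estimates for viscosity solutions of uniformly elliptic and parabolic equations whose operator is quasiconcave only along the hyperplanes of constant trace. We use two side conditions, which hold for every quasiconcave operator and for every $C^1$ operator with bounded slices. Counterexamples in high dimension show that neither can be removed. Without them, we still obtain the universal estimate $\Delta u+c|D^2u|\leq C\|u\|_{L^\infty}$ for the homogeneous elliptic equation.
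\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the interior regularity of viscosity solutions of
\begin{equation}\label{ell}
F(D^2u)=0\quad\text{in }B_1\subset\R^n
\end{equation}
and
\begin{equation}\label{par}
F(D^2u)-\partial_tu=0\quad\text{in }Q_1=B_1\times(-1,0].
\end{equation}
Here $n\geq2$, and $F$ is a function on the space $\Sn$ of symmetric matrices which always satisfies
\[
\lambda\tr N\leq F(M+N)-F(M)\leq\Lambda\tr N\quad\text{for }N\geq0,\qquad 0<\lambda\leq\Lambda.
\]

For concave $F$, solutions are $C^{2,\alpha}$ by the Evans--Krylov theorem \cite{Evans,Krylov,CC}. For general $F$ they need not be $C^2$, see \cite{NV,NTV} and the recent note \cite{Four}. Between these cases, X.~Cabr\'e and L.~Caffarelli \cite{CCjmpa} treated the minimum of a concave and a convex operator. A.~Goffi \cite[Theorems 4.1 and 7.1]{Goffi}, building on B.~Andrews \cite{Andrews}, proved $C^{2,\alpha}$ regularity for \eqref{ell} and \eqref{par} when $F$ is quasiconcave, that is, when all the sets $\{F\geq s\}$ are convex.

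The work closest to ours is that of L.~Caffarelli and Y.~Yuan \cite{CY}, who introduced the idea of slicing $\{F=0\}$ by the hyperplanes $\{\tr M=t\}$. Their a priori estimate requires the slices to be strictly convex, and the normal to make a positive angle with the identity on the nonconvex part of $\{F=0\}$. T.~Collins \cite{Collins} and V.~Pingali \cite{Pingali} extended the method to operators of twisted type. In this approach one starts from a smooth solution with a known Hessian bound, and differentiates the equation twice to find a subsolution of the linearized equation. For nonsmooth operators that are only infinitesimally concave, partial regularity was recently obtained in \cite{GH,ST}.

Our basic assumption is the bare convexity of the slices:
\begin{itemize}
\item[(H1)] For all $s,t\in\R$, the set $\{F\geq s\}\cap\{\tr M=t\}$ is convex.
\end{itemize}
We combine it with two side conditions. The empty set counts as convex.
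\begin{itemize}
\item[(H2)] There is a locally bounded function $t_0(s)$ such that $\{F\geq s\}\cap\{\tr M\leq t_0(s)\}$ is convex for all $s$.
\item[(H3)] For each $R$ there is a modulus of continuity $\omega_R$ such that, for $|M|,|N|\leq R$,
\[
F\big(\tfrac{M+N}2\big)\geq\min\{F(M),F(N)\}-|M-N|\,\omega_R(|M-N|).
\]
\end{itemize}
Condition (H2) holds if the slices are bounded, and (H3) holds if $F$ is $C^1$ or semiconcave. A quasiconcave operator satisfies all three conditions with $t_0=0$ and $\omega_R=0$.

Our main results, Theorems \ref{mainell} and \ref{mainpar}, state that \emph{under {\rm(H1)--(H3)} all viscosity solutions of \eqref{ell} and \eqref{par} satisfy interior $C^{2,\alpha}$ estimates}. They contain the two theorems of \cite{Goffi} quoted above. Compared with \cite{CY}, we need no strict convexity, no angle condition, and no smoothness of $u$.

The central estimate uses (H1) alone. By Theorem \ref{C11}, every solution of \eqref{ell} satisfies
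\[
\Delta u+c|D^2u|\leq C\|u\|_{L^\infty(B_1)}\quad\text{a.e. in }B_{1/2},
\]
where $c,C>0$ depend only on $n,\lambda,\Lambda$. Moreover, $u$ is twice differentiable at every point at which $\Delta u$ does not tend to $-\infty$.

It is natural to ask whether (H1) alone gives $C^{2,\alpha}$ regularity. Theorem \ref{counter} shows that it does not. In high dimension, solutions may fail to be $C^{1,1}$ under (H1) and (H3), and they may fail to be $C^{2,\alpha}$ under (H1) and (H2).

Under (H1) we do not know how to turn a function of $\Delta u$ into a subsolution. Instead we truncate the equation so that the Laplacian cannot exceed a level $k$. A related cut-off appears in \cite{KrylovErsatz}. The truncated equation has subsolutions resembling those of \cite{CCjmpa}, and they show that the truncation creates only an exponentially small error away from a boundary layer. Lowering $k$ in many small steps, we pass from a bound on averages of $D^2u$ to a pointwise bound on $\Delta u$. This is done in Section \ref{sec:one} and replaces the weak Harnack inequality in Section \ref{sec:C11}. Sections \ref{sec:ell} and \ref{sec:par} contain the H\"older estimates, and Section \ref{sec:ex} the counterexamples.

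\medskip
\paragraph{\textit{Notation}}
Constants depending only on $n,\lambda,\Lambda$ are called universal, and $c,C$ are universal unless we say otherwise. We write $M\cdot N=\tr(MN)$, $M^\circ=M-\frac{\tr M}{n}I$, $|u|_{0;\Omega}=\sup_\Omega|u|$ and $Q_r=B_r\times(-r^2,0]$. A quadratic is a polynomial of degree at most two. We fix a smooth radial mollifier which is positive exactly in $B_1$, and $u_\rho$ is the mollification of $u$ at scale $\rho$. Solutions are bounded viscosity solutions. For linear elliptic inequalities with constant coefficients, the viscosity and distributional senses agree. We denote by $\sup_\Omega\Delta u$ the least $m$ such that $\Delta u\leq m$ in $\Omega$.

\section{Preliminaries}
\subsection{Operators with convex slices}
A linear change of variables allows one to replace $\tr M$ by $A\cdot M$, with $A>0$, in all our results. The substitution $u\mapsto-u$ gives their quasiconvex versions. For \eqref{ell}, we use (H1) and (H2) only at the level $s=0$.

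\begin{ex}
Let $\mathcal C$ be a nonempty closed convex set of traceless matrices, and let $\phi\in C^1([0,\infty))$ satisfy $0\leq\phi'\leq\frac12$. Then $F(M)=\tr M-\phi(\dist(M^\circ,\mathcal C))$ satisfies (H1)--(H3). Its slices may have flat faces, and $\phi'$ may vanish on any closed set.
\end{ex}

Assume (H1), and define $f(M)$ by $F(M^\circ+\frac{f(M)}nI)=0$. Then $f$ has convex sublevel sets, and $F(M)$ has the sign of $\tr M-f(M)$. The latter operator has ellipticity constants $\lambda/\Lambda$ and $\Lambda/\lambda$. Set
\[
\kappa=\frac{\lambda}{2\Lambda},\qquad \mathcal B=\{\ell\in\Sn:\ \tr\ell=0,\ \ell\leq(1-\kappa)I\},\qquad p(N)=\max_{\ell\in\mathcal B}\ell\cdot N.
\]
The set $\mathcal B$ is a compact convex neighborhood of $0$ among traceless matrices, and $Df\in\mathcal B$ a.e. Hence
\begin{equation}\label{lip}
f(M+N)\leq f(M)+p(N).
\end{equation}
Conversely, \eqref{lip} implies that $\tr-f$ has ellipticity constants $\kappa$ and $n$. We call $f$ \emph{admissible} if it satisfies \eqref{lip} and has convex sublevel sets.

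In Sections \ref{sec:one} and \ref{sec:C11} we may thus take $F=\tr-f$ and write \eqref{ell} as
\begin{equation}\label{eq}
\Delta u=f(D^2u),\qquad f\text{ admissible}.
\end{equation}
This class of equations is preserved by translations, dilations, multiplication of $u$ by a positive constant and subtraction of a quadratic. It also contains the truncated equations
\begin{equation}\label{Ek}
\Delta v=\min\{f(D^2v),k\},\qquad k\in\R.
\end{equation}
We refer to \eqref{Ek} as the equation \emph{at level $k$}.

\begin{lemma}\label{support}
Suppose that $K_k=\{f\leq k\}$ is nonempty, and let $h_k(\ell)=\sup_{M\in K_k}\ell\cdot M$ for $\ell\in\partial\mathcal B$.
\begin{itemize}
\item[(i)] If $f(M)\leq k$, then $\ell\cdot M\leq h_k(\ell)-(k-f(M))$.
\item[(ii)] If $d\geq0$ and $\ell\cdot M\leq h_k(\ell)+d$ for all $\ell\in\partial\mathcal B$, then $f(M)\leq k+d$.
\end{itemize}
\end{lemma}
\begin{proof}
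We work among traceless matrices. The polar body $\mathcal B^*=\{p\leq1\}$ has support function $1$ on $\partial\mathcal B$. By \eqref{lip}, $M+(k-f(M))\mathcal B^*\subset K_k$, which gives (i). The assumption in (ii) means that $M\in K_k+d\mathcal B^*$, and we apply \eqref{lip} again.
\end{proof}

\subsection{Viscosity solutions and adjoint solutions}
Let $\mathcal M^\pm$ be the Pucci operators with constants $\kappa,n$. We freely use the following facts from \cite{CC,CIL}: comparison, stability and solvability of the Dirichlet problem in balls; the Pucci inequalities for the difference of a subsolution and a supersolution; the weak Harnack inequality; the local maximum principle with any exponent $q>0$; and the Krylov--Safonov estimate, whose exponent we call $\alpha_0\in(0,1)$. Comparison with paraboloids gives $|F(0)|\leq C|u|_{0;B_1}$ for solutions of \eqref{ell}, so $F(0)$ does not appear in our elliptic estimates. We also need three further results.

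\begin{itemize}
\item[(F1)] If $\Delta v\leq k$ in $B_8$, let $\Theta(x)$ be the least opening of a concave paraboloid touching $v$ from below at $x$ in $B_7$. Then $\|\Theta\|_{L^{q_0}(B_3)}\leq C(|v|_{0;B_8}+|k|)$ for a universal $q_0>0$. See \cite[Chapter 7]{CC} or \cite[Section 3]{ASS}.
\item[(F2)] A solution $v$ of a uniformly elliptic equation has a second order Taylor expansion at almost every point, and satisfies the equation there \cite{CCKS}. At such points $D^2v_\rho\to D^2v$. Any continuous elliptic inequality that $v$ satisfies a.e.\ also holds in the viscosity sense, because the contact sets in the Alexandrov--Bakelman--Pucci estimate have positive measure.
\item[(F3)] If $\mu\geq0$ and $\kappa I\leq a\leq nI$ are smooth and $\partial_{ij}(a_{ij}\mu)=0$ in $B_{2r}$, then by \cite[Section 2]{FS}
\[
\int_{B_r}\mu\leq C\int_{B_{r/2}}\mu,\qquad\Big(\fint_{B_r}\mu^{\frac n{n-1}}\Big)^{\frac{n-1}n}\leq C\fint_{B_r}\mu.
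\]
\end{itemize}

\section{One-sided estimates for equations with convex slices}\label{sec:one}
The goal of this section is the following bound.

\begin{thm}\label{upper}
If $F$ satisfies {\rm(H1)} and $u$ solves \eqref{ell}, then $\Delta u\leq C|u|_{0;B_1}$ in $B_{1/2}$, with $C$ universal.
\end{thm}

\subsection{The truncated equation}
Let $v$ solve \eqref{Ek}, with $K_k\neq\emptyset$. Fix $\ell\in\partial\mathcal B$ such that $h=h_k(\ell)$ is finite, and put $L=\Delta-\ell\cdot D^2$. If $\min\{f(X),k\}\leq\tr X<k$, then Lemma \ref{support}(i) gives $\tr X-\ell\cdot X\geq k-h$. Therefore, both in the viscosity sense and a.e.,
\begin{equation}\label{two}
\Delta v\leq k,\qquad\max\{\Delta v-k,\ Lv-(k-h)\}\geq0.
\end{equation}
Let $d_\ell(\Omega)$ be the least $d\geq0$ such that $Lv\geq k-h-d$ in $\Omega$.

\begin{lemma}\label{key}
There are universal $\tau\in(0,1)$ and $N\geq2$ such that the following holds if $v$ solves \eqref{Ek} in $B_{8r}$.
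\begin{itemize}
\item[(i)] $d_\ell(B_r)\leq C\big(r^{-2}|v|_{0;B_{8r}}+|k|+\dist(0,K_k)\big)$.
\item[(ii)] Suppose that $d=d_\ell(B_{8r})<\infty$, and set $\mu=d+h-\ell\cdot D^2v$. Then $\mu\geq k-\Delta v\geq0$, and
\begin{gather}
d_\ell(B_r)\leq d-\tau\min\{d,\mu_r(0)\},\label{decay}\\
\mu_{\rho r}(x)\geq\tau\rho^N\mu_r(0)\quad\text{for }x\in B_r,\ 0<\rho\leq1.\label{doubling}
\end{gather}
\end{itemize}
\end{lemma}
\begin{proof}
By scaling, $r=1$. Take $\zeta\in C_c^\infty(B_8)$ equal to $1$ on $B_7$, and let $v^\eps=(1-\eps^2L)^{-1}(\zeta v)$. This function is $C^2$, since $\zeta v$ is H\"older continuous. The resolvent kernel is positive, even and of mass one. Outside $B_{1/2}$, it and its derivatives are exponentially small as $\eps\to0$. Hence $\Delta v^\eps\leq k+o(\eps^2)$ in $B_6$. In that ball, set
\[
z^\eps=k-h-Lv^\eps=k-h+\eps^{-2}(v-v^\eps).
\]
Suppose that $\phi$ touches $z^\eps$ from above at a point where $z^\eps>0$. Up to a constant, $v^\eps+\eps^2\phi$ touches $v$ from above there. By \eqref{two}, either $\Delta\phi\geq-o(1)$ or $\eps^2L\phi\geq z^\eps>0$. Thus
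\begin{equation}\label{sub}
\mathcal M^+\big(D^2(z^\eps)^+\big)\geq-o(1)\quad\text{in }B_6.
\end{equation}
Since the kernel is even, $z^\eps\leq k-h+C\Theta+o(1)$ in $B_3$. Also $-h\leq C\dist(0,K_k)$. Now (F1) and the local maximum principle bound $z^\eps$ from above in $B_1$, and (i) follows as $\eps\to0$.

For (ii), write $\mu=\mu'+\mu''$ with the nonnegative measures
\[
\mu'=k-\Delta v,\qquad\mu''=Lv-(k-h)+d.
\]
They satisfy $L\mu'+\Delta\mu''=0$. After mollifying both and adding small positive constants, their sum solves an adjoint equation with $a=(\mu'(I-\ell)+\mu''I)/(\mu'+\mu'')$. Passing to the limit, we find that $\mu\in L^{n/(n-1)}_{\rm loc}$ and that $\mu$ satisfies both inequalities in (F3). The first gives \eqref{doubling}. The second shows that $\mu\geq\frac12\fint_{B_1}\mu\geq c\mu_1(0)$ on a subset of $B_1$ of measure at least $c$.

By \eqref{two}, at almost every point either $\mu'=0$ or $\mu''\geq d$. Hence $\min\{\mu'',d\}=\min\{\mu,d\}$. The functions $d-(z^\eps)^+$ are at least $-o(1)$ in $B_6$, and converge to $\min\{\mu'',d\}$ in $L^1(B_6)$. By \eqref{sub} and the weak Harnack inequality, $\mu''\geq\tau\min\{d,\mu_1(0)\}$ in $B_1$. This is \eqref{decay}.
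\end{proof}

\subsection{From averages to pointwise bounds}
\begin{prop}\label{average}
There are universal $\gamma,\rho_0>0$ with the following property. Let $u$ solve \eqref{eq} in $B_1$, and let $0<\rho\leq\rho_0$ and $t\leq m$. Suppose that
\[
\Delta u\leq m\ \text{ in }B_1,\qquad f(D^2u_\rho)\leq t\ \text{ in }B_{3/4}.
\]
Then
\[
\Delta u\leq t+C\rho^\gamma(m-t)+C\big(|u|_{0;B_1}+|m|+|t|\big)e^{-\rho^{-\gamma}}\quad\text{in }B_{1/2}.
\]
\end{prop}
\begin{proof}
Normalize $|u|_{0;B_1}+|m|+|t|=1$ and take $\gamma=\alpha_0/32$. We claim that, for all small $\rho$, all $|t|\leq2$ and all $R\in[\frac12,\frac34]$,
\begin{equation}\label{half}
f(D^2u_\rho)\leq t\ \text{ in }B_R\quad\Longrightarrow\quad f(D^2u_{\rho/2})\leq t+4\theta\ \text{ in }B_{R-\rho^{1/4}},
\end{equation}
where $\theta=\rho^\gamma(m-t)^++e^{-\rho^{-\gamma}}$. Iterating \eqref{half} gives the asserted bound for every $f(D^2u_{2^{-i}\rho})$ in $B_{1/2}$. The proposition then follows from (F2). To prove \eqref{half}, set $\delta=\rho^{1-2\gamma}$.

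\emph{Step 1: the truncation error.} Let $v$ solve \eqref{Ek} in a ball $B_{R'}$, with $|v|,|k|\leq3$ and $f(D^2v_\rho)\leq k$ in $B_{R'-\rho}$. We show that
\begin{equation}\label{error}
-\theta\rho^3\leq F(D^2v)\leq0\ \text{ in }B_{R'-\delta},\qquad f(D^2v_{\rho/2})\leq k+\theta\rho^3\ \text{ in }B_{R'-2\delta}.
\end{equation}
Since $D^2v_\rho\in K_k$, we have $\dist(0,K_k)\leq C\rho^{-2}$. So Lemma \ref{key}(i) gives $d_\ell(B_{R'-8\rho})\leq C\rho^{-2}$. For the same reason, $\mu_\rho(x)\geq d$ in Lemma \ref{key}(ii) on every ball $B_{8\rho}(x)\subset B_{R'}$. Thus $d_\ell$ is multiplied by at most $1-\tau$ each time the radius decreases by $8\rho$, and
\[
d_\ell(B_{R'-\delta})\leq C\rho^{-2}e^{-c\rho^{-2\gamma}}\leq\theta\rho^3.
\]
As $\Delta v\leq k$, this implies $\ell\cdot D^2v\leq h_k(\ell)+\theta\rho^3$ in $B_{R'-\delta}$ for all $\ell\in\partial\mathcal B$. Lemma \ref{support}(ii) and (F2) give \eqref{error}.

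\emph{Step 2: lowering the level.} Set
\[
J=\lceil\rho^{-7\gamma}\rceil,\quad k_0=\max\{m,t+2\theta\},\quad\sigma=\frac{k_0-t-2\theta}J,\quad k_j=k_0-j\sigma,\quad R_j=R-3j\rho^{1/2}.
\]
Then $0\leq\sigma\leq\theta\rho^{6\gamma}$. Starting with $v^0=u$, we construct solutions $v^j\in C(\overline B_{R_j})$ at level $k_j$, for $j\leq J$, such that $|v^j-u|\leq j\theta/J$ and
\begin{equation}\label{ind}
|f(D^2v^j_s)-f(D^2u_s)|\leq j\theta/J\quad\text{in }B_{R_j-\rho},\qquad s\in\{\rho,\rho/2\}.
\end{equation}
By \eqref{ind}, Step 1 applies to $v^j$.

Given $v^j$ and $k\in[k_{j+1},k_j]$, let $v$ be the solution at level $k$ in $B_{R_j}$ with boundary values $v^j$. Put $z=v-v^j$. By comparison, $z\geq0$ and $\mathcal M^+(D^2z)\geq-\sigma$. Moreover, $\max z$ is continuous in $k$ and vanishes at $k=k_j$.

Suppose that $\max z\leq c_0\theta\rho^2$, with $c_0$ small and universal. Then $f(D^2v_\rho)\leq t+2\theta\leq k$ in $B_{R_j-\rho}$, so Step 1 applies to $v$ as well. Consequently
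\begin{equation}\label{z}
\mathcal M^+(D^2z)\geq-\theta\rho^3,\qquad\mathcal M^-(D^2z)\leq\theta\rho^3\quad\text{in }B_{R_j-\delta}.
\end{equation}
Compare $z$ with the concave barrier
\[
C\sigma\Big(\delta^2-\frac{((|x|-R_j+2\delta)^+)^3}{8\delta}\Big)+C\theta\rho^3(1-|x|^2).
\]
We obtain $\max z\leq C\theta\rho^{2+2\gamma}\leq\frac12c_0\theta\rho^2$. By continuity, this bound and \eqref{z} hold for every $k\in[k_{j+1},k_j]$.

Let $v^{j+1}$ be the solution for $k=k_{j+1}$. For $x\in B_{R_{j+1}}$, the Krylov--Safonov estimate in $B_{\rho^{1/2}}(x)$ gives $\osc_{B_\rho(x)}z\leq C\theta\rho^{2+\alpha_0/2}$. Hence $|D^2z_s(x)|\leq C\theta\rho^{\alpha_0/2}$ for $s=\rho,\rho/2$. Since $J\rho^{\alpha_0/2}\to0$ as $\rho\to0$, the induction closes.

Finally, $k_J=t+2\theta$ and $R_J-2\delta\geq R-\rho^{1/4}$. So \eqref{half} follows from \eqref{error} for $v^J$ and from \eqref{ind}.
\end{proof}

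\begin{proof}[Proof of Theorem \ref{upper}]
As $k\to\infty$, the solutions of \eqref{Ek} in $B_{7/8}$ with boundary values $u$ converge to $u$, by stability and uniqueness. It therefore suffices to treat solutions of \eqref{eq} in $B_{7/8}$ for which $\phi(R)=(\sup_{B_R}\Delta u)^+$ is bounded.

Apply Proposition \ref{average} to $s^{-2}u(x+s\,\cdot)$ for $x\in B_R$, where $R+s\leq7/8$. Take $t=C(\rho s)^{-2}|u|_{0;B_{7/8}}$ and $m=\max\{t,\phi(R+s)\}$. For a small universal $\rho$ we get
\[
\phi(R)\leq Cs^{-2}|u|_{0;B_{7/8}}+\tfrac18\phi(R+s).
\]
Iterating from $R=\frac12$ with $s=2^{-i}$, $i\geq3$, proves the theorem.
\end{proof}

\section{$C^{1,1}$ estimates for viscosity solutions}\label{sec:C11}
\begin{thm}\label{C11}
Let $F$ satisfy {\rm(H1)} and let $u$ solve \eqref{ell}. For $x\in B_{1/2}$, set $m_\infty(x)=\lim_{r\to0}\sup_{B_r(x)}\Delta u$. The following hold with universal constants.
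\begin{itemize}
\item[(i)] If $m_\infty(x)>-\infty$, then $u$ has a second order Taylor expansion at $x$, and
\[
\Delta u(x)+c|D^2u(x)|\leq C|u|_{0;B_1}.
\]
\item[(ii)] If $\Delta u\geq-b$ in $B_1$, with $b\geq0$, then $\|D^2u\|_{L^\infty(B_{1/2})}\leq C(|u|_{0;B_1}+b)$.
\item[(iii)] If {\rm(H2)} holds, then $\|D^2u\|_{L^\infty(B_{1/2})}\leq C(|u|_{0;B_1}+t_0(0)^-)$.
\end{itemize}
\end{thm}

We take the point under study as the origin and set
\[
S(r)=r^{-2}\min_{P\text{ quadratic}}|u-P|_{0;B_r},\qquad m(r)=\sup_{B_r}\Delta u.
\]
The proof rests on an alternative: either $S$ decays, or $m$ drops by a comparable amount.

\begin{lemma}\label{alt}
There are universal $r_*\in(0,\frac12)$ and $c>0$ such that, if $u$ solves \eqref{eq} in $B_2$, then either $S(r)\leq\frac12S(2)$ for some $r\in[r_*,1]$, or $m(r_*)\leq m(1)-cS(2)$.
\end{lemma}
\begin{proof}
We may assume that $S(2)=1$ and $|u|\leq4$. Theorem \ref{upper} bounds $m(1)$ from above, and $m(1)\geq\Delta u_1(0)\geq-C$. After subtracting a multiple of $|x|^2$, we have $m(1)=0$ and $|u|\leq C$. Put $a(r)=-\Delta u_r(0)\geq0$ for $r\leq1$.

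\emph{Step 1: $a(r)$ is bounded below at many scales.} Let $\tilde S\geq S$ be defined like $S$, but with harmonic quadratics only. Let $P$ be the second order Taylor polynomial at $0$ of the harmonic replacement $\bar u$ of $u$ in $B_{r/2}$. Since $\int_{B_{r/2}}|u-\bar u|\leq Cr^{n+2}a(r)$, for $\delta\leq1/64$ we have
\[
\fint_{B_{2\delta r}}|u-P|\leq Cr^2\big(\delta^3\tilde S(r)+\delta^{-n}a(r)\big).
\]
The differences $(u-P)(\cdot+y)-(u-P)$ satisfy the homogeneous Pucci inequalities. By the local maximum principle, the left-hand side controls $\osc_{B_{\delta r}}(u-P)$. Fixing $\delta$ small, we obtain
\[
\tilde S(\delta r)\leq\tfrac14\tilde S(r)+C_1a(r).
\]

Let $J$ be a large integer and $r_*=\delta^{J+1}$. Assume that $S>\frac12$ on $[r_*,1]$. Call $r=\delta^j$, $1\leq j\leq J$, \emph{good} if $a(r)\geq a_0:=1/(8C_1)$. If $r$ is not good, then $\tilde S(\delta r)\leq\frac12\tilde S(r)$. In all cases $\tilde S(\delta r)\leq\delta^{-2}\tilde S(r)$. It follows that, for each $j\leq J$, at least $cj-C$ of the radii $\delta,\dots,\delta^j$ are good.

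In particular, the largest good radius is universally bounded below. So, if $\bar u$ now denotes the harmonic replacement in $B_1$, then $(u-\bar u)(0)\geq c_1$ for a universal $c_1>0$. By H\"older continuity, the maximum of $u-\bar u+\frac{c_1}2|x|^2$ is attained at distance at least $c$ from $\partial B_1$. There the matrix $X=D^2\bar u-c_1I$ satisfies
\begin{equation}\label{X}
|X|\leq C,\qquad f(X)\leq\tr X=-nc_1.
\end{equation}

\emph{Step 2: a bound on averages of the Hessian.} Set $\sigma=\delta^{4J}$ and $k=-\sigma$. Let $v$ solve \eqref{Ek} in $B_1$ with boundary values $u$, so that $0\leq v-u\leq C\sigma$. Fix $\ell$ with $h_k(\ell)<\infty$. For $J$ large, \eqref{X} and Lemma \ref{key}(i) give $d_\ell(B_{1/8})\leq C$. At a good radius $r$, the function $\mu$ of Lemma \ref{key}(ii) satisfies
\[
\mu_r(0)\geq k-\Delta v_r(0)\geq a_0-C\sigma r^{-2}\geq a_0/2.
\]
By \eqref{decay}, $d_\ell(B_r)\leq(1-c)d_\ell(B_{8r})$.

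Let $\bar r\geq\sigma^{1/4}$ be the smallest good radius. By Step 1, $d_\ell(B_{8\bar r})\leq C\sigma^\beta$ for a universal $\beta\in(0,\frac14]$. Take $\rho=\sigma^{\beta/(2N)}$. By \eqref{doubling}, for $J$ large,
\[
\ell\cdot D^2u_{\rho\bar r}\leq h_k(\ell)+C\sigma^\beta-c\rho^N+C\sigma^{1/2}\rho^{-2}\leq h_k(\ell)\quad\text{in }B_{\bar r}.
\]
All constants are independent of $\ell$, so $f(D^2u_{\rho\bar r})\leq-\sigma$ in $B_{\bar r}$.

\emph{Step 3: conclusion.} Apply Proposition \ref{average} to $\bar r^{-2}u(\bar r\,\cdot)$ with $m=0$ and $t=-\sigma$. For a large universal $J$ it gives
\[
m(\bar r/2)\leq-\sigma+C\rho^\gamma\sigma+C\sigma^{-1/2}e^{-\rho^{-\gamma}}\leq-\sigma/2.
\]
Since $r_*\leq\bar r/2$, this is the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C11}]
Center the balls at $x$ and let $r_0=\frac12$. Write $S_i=S(r_i)$ and $m_i=m(r_i/2)$. The rescaled Lemma \ref{alt} provides radii with $r_*/2\leq r_{i+1}/r_i\leq1/2$ such that either $S_{i+1}\leq\frac12S_i$ or $m_i-m_{i+1}\geq cS_i$. Since $S_{i+1}\leq CS_i$, in both cases
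\[
S_{i+1}\leq\tfrac12S_i+C(m_i-m_{i+1}).
\]
Summing and using Theorem \ref{upper}, we obtain
\begin{equation}\label{dini}
m_I+c\sum_{i\leq I}S_i\leq C|u|_{0;B_1}\quad\text{for all }I\geq0.
\end{equation}
The quadratics $P_i$ that realize $S_i$ satisfy
\begin{equation}\label{Pi}
|D^2P_0|\leq C|u|_{0;B_1},\qquad|D^2(P_{i+1}-P_i)|\leq CS_i,\qquad\Delta P_i\leq m_i+CS_i.
\end{equation}
If $m_\infty>-\infty$, then $\sum S_i<\infty$. So $P_i$ converges to a quadratic $P$ with $u-P=o(|\cdot-x|^2)$, and (i) follows. Moreover $|D^2u_\rho(x)|\leq C(|u|_{0;B_1}+m_\infty^-)$ for all $\rho\leq\frac12$, which gives (ii).

For (iii), write $t_0=t_0(0)$. It suffices to show that
\begin{equation}\label{floor}
m_\infty\geq-C(|u|_{0;B_1}+t_0^-).
\end{equation}
This is clear if $m_i>t_0$ for all $i$. Otherwise, let $I$ be the first index with $m_I\leq t_0$. By \eqref{dini} at the previous index, if there is one, and by \eqref{Pi}, we have $S_I+|D^2P_I|\leq C(|u|_{0;B_1}+t_0^-)$. By (H2), $f$ is convex on $K_{t_0}$. Hence
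\[
\hat f(M)=\inf_{X\in K_{t_0}}\{f(X)+p(M-X)\}
\]
is convex, satisfies \eqref{lip}, and equals $f$ on $K_{t_0}$. By (F2), $\Delta u=\hat f(D^2u)$ in $B_{r_I/2}(x)$. The Evans--Krylov theorem \cite[Theorem 6.6]{CC} shows that $u$ is $C^2$ near $x$, with $|D^2u(x)-D^2P_I|\leq CS_I$. This proves \eqref{floor}.
\end{proof}

\section{$C^{2,\alpha}$ estimates for elliptic equations}\label{sec:ell}
If $\{F\geq0\}$ is convex, then $f$ is convex and \eqref{eq} is a concave equation. Let $\bar\alpha\in(0,1)$ be its universal Evans--Krylov exponent. By the \emph{structural data} we mean $n,\lambda,\Lambda$, the function $t_0$ and the moduli $\omega_R$.

\begin{thm}\label{mainell}
Let $F$ satisfy {\rm(H1)--(H3)}, and let $0<\alpha<\bar\alpha$ and $g\in C^\alpha(B_1)$. Then every viscosity solution of $F(D^2u)=g$ in $B_1$ belongs to $C^{2,\alpha}(\overline B_{1/2})$, and
\[
\|u\|_{C^{2,\alpha}(\overline B_{1/2})}\leq C.
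\]
Here $C$ depends only on the structural data, $\alpha$, $|u|_{0;B_1}$ and $\|g\|_{C^\alpha(B_1)}$.
\end{thm}

We first record a small perturbation lemma of the kind introduced by O.~Savin \cite{Savin}. Similar statements are in \cite{ASS,GH,ST}.

\begin{lemma}\label{flat}
Assume {\rm(H3)}, and let $0<\alpha<\bar\alpha$ and $R>0$. There is $\eps>0$, depending only on $n,\lambda,\Lambda,\alpha$ and $\omega_{R+2}$, with the following property. Suppose that $F(D^2u)=g$ in $B_1$, that $|g-g(0)|\leq\eps^2|x|^\alpha$, and that $|u-P|\leq\eps$ for a quadratic $P$ with $|D^2P|\leq R$. Then $|u-\bar P|\leq C_\alpha\eps|x|^{2+\alpha}$ in $B_1$ for some quadratic $\bar P$.
\end{lemma}
\begin{proof}
We claim that the following holds for some $\delta=\delta(n,\lambda,\Lambda,\alpha)$ and all small $\eps$. If $|u-P|\leq s\leq\eps$ and $|g-g(0)|\leq\eps s$ in $B_1$, with $|D^2P|\leq R+1$, then there is a quadratic $P'$ such that
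\[
|u-P'|_{0;B_\delta}\leq s\delta^{2+\alpha},\qquad|P'-P|_{0;B_1}\leq Cs.
\]
Otherwise, take counterexamples with $\eps\to0$. Along a subsequence, the functions $(u-P)/s$ and the operators $X\mapsto(F(D^2P+sX)-g(0))/s$ converge locally uniformly. By (H3), the limit operator is midpoint quasiconcave, and hence quasiconcave. The limit function solves the corresponding homogeneous equation, so it has a universal $C^{2,\bar\alpha}$ bound. Its Taylor polynomial gives a contradiction if $C\delta^{\bar\alpha}\leq\frac12\delta^\alpha$.

Now iterate the claim with $s=\eps\delta^{i\alpha}$. The Hessians of the quadratics move by at most $C_\alpha\eps\leq1$ in total, and the quadratics converge to $\bar P$.
\end{proof}

Together with \eqref{dini} and \eqref{Pi}, the lemma gives the following result, which does not use (H2).

\begin{cor}\label{sing}
Let $F$ satisfy {\rm(H1)} and {\rm(H3)}, let $u$ solve \eqref{ell}, and let $0<\alpha<\bar\alpha$. Then $u$ is $C^{2,\alpha}$ near $x$ if and only if $m_\infty(x)>-\infty$. If $\Delta u\geq-b$, then $\|u\|_{C^{2,\alpha}(\overline B_{1/2})}$ is bounded in terms of $n,\lambda,\Lambda,\alpha,b,|u|_{0;B_1}$ and the moduli $\omega_R$.
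\end{cor}

By \eqref{floor}, this proves Theorem \ref{mainell} for $g=0$. The resulting estimate is not linear in $|u|_{0;B_1}$, so a right-hand side needs a further argument. For a quadratic $P$, put $\Phi(P)=\Delta P+c_2|D^2P|$, where $c_2>0$ is small and universal.

\begin{lemma}\label{long}
Assume {\rm(H1)} and {\rm(H2)}, and write $t_0=t_0(0)$. Let $F(D^2v)=0$ and $|v-P|\leq Er^2$ in $B_r$, with $P$ quadratic, and set $Y=E+(\Delta P-t_0)^+$. For every integer $I\geq1$ there are $r'\in[\vartheta^Ir,2^{-I}r]$ and a quadratic $P'$ such that
\[
|v-P'|_{0;B_{r'}}\leq\frac{CY}Ir'^2,\qquad|D^2(P'-P)|\leq CY,\qquad\Phi(P')\leq\Phi(P)+CE+\frac{CY}I.
\]
Here $\vartheta\in(0,1)$ is universal.
\end{lemma}
\begin{proof}
The function $r^{-2}(v-P)(r\,\cdot)$ solves an equation satisfying (H2) with threshold $t_0-\Delta P$. For this function, \eqref{dini} and \eqref{floor} give $\sum_iS_i\leq CY$. Choose $i\in[I,2I]$ with $S_i\leq CY/I$. By \eqref{dini} and \eqref{Pi}, we have $|D^2P_i|\leq CY$ and, if $c_2$ is small, $\Phi(P_i)\leq CE+CS_i$. Take $r'=r_ir$ and $P'=P+r^2P_i(\cdot/r)$, and use the subadditivity of $\Phi$.
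\end{proof}

\begin{proof}[Proof of Theorem \ref{mainell}]
Fix $x_0\in\overline B_{1/2}$ and center all balls there. Subtract $g(x_0)$ from $F$ and $g$, and let $t_0$ be the threshold at this level. Constants in this proof may depend on $\alpha$.

We construct radii $\rho_j$ and quadratics $q_j$, starting from $q_0=0$ and a small $\rho_0$. Let $v$ solve $F(D^2v)=0$ in $B_{\rho_j}$ with boundary values $u$. Then $|u-v|\leq C_g\rho_j^{2+\alpha}$, where $C_g=C[g]_{C^\alpha}$. Apply Lemma \ref{long} with
\[
P=q_j,\qquad E=E_j:=\rho_j^{-2}|u-q_j|_{0;B_{\rho_j}}+C_g\rho_j^\alpha,\qquad I=I_j:=\max\{I\in\mathbb N:\vartheta^I\geq\rho_j^{\alpha/4}\},
\]
and call the output $\rho_{j+1},q_{j+1}$. We have $\rho_j^{1+\alpha/4}\leq\rho_{j+1}\leq2^{-I_j}\rho_j$. Hence $I_j$ grows geometrically. For $\rho_0$ small, depending on $\alpha$ and $C_g$, we get $\sum1/I_j\leq1$ and $C_g\rho_j^{\alpha/2}\leq1/I_j$.

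Put $W_j=1+(\Phi(q_j)-t_0)^++C_2E_j$, with $C_2$ large and universal. Lemma \ref{long} gives
\[
E_{j+1}\leq CW_j/I_j,\qquad W_{j+1}\leq(1+C/I_j)W_j.
\]
Thus $W_j\leq CW_0$, and $E_j$ tends to zero geometrically, with $\sum E_j\leq CW_0$.

Next, $|\Delta(q_{j+1}-q_j)|$ is always at most $CW_0$, and it is at most $CE_j$ when $\Delta q_j\leq t_0$. Therefore $\Delta q_j\geq-t_0^--CW_0$. Since $\Phi(q_j)$ is bounded above, $|D^2q_j|\leq R$ for a controlled $R$.

After a controlled number of steps, Lemma \ref{flat} applies to $\rho_j^{-2}u(x_0+\rho_j\,\cdot)$, and $\rho_j$ has a controlled lower bound. This gives a pointwise $C^{2,\alpha}$ expansion at $x_0$ with constants independent of $x_0$, and the theorem follows.
\end{proof}

\section{$C^{2+\alpha,1+\alpha/2}$ estimates for parabolic equations}\label{sec:par}
\begin{thm}\label{mainpar}
There is a universal $\alpha\in(0,1)$ such that, if $F$ satisfies {\rm(H1)--(H3)}, every viscosity solution of \eqref{par} satisfies
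\[
\|u\|_{C^{2+\alpha,1+\alpha/2}(\overline Q_{1/2})}\leq C.
\]
Here $C$ depends only on the structural data, $|u|_{0;Q_1}$ and $|F(0)|$.
\end{thm}
\begin{proof}
We freeze time, as in \cite{Andrews,Goffi}. For every uniformly elliptic $F$, the derivatives $Du$ and $\partial_tu$ exist and have $C^{\alpha,\alpha/2}(Q_{7/8})$ norms at most $C(|u|_{0;Q_1}+|F(0)|)$, with $\alpha$ and $C$ universal \cite[Theorems 4.8 and 4.9]{Wang}. We may take $\alpha<\bar\alpha$. Since $\partial_tu$ is continuous, each $u(\cdot,t)$ is a viscosity solution of $F(D^2u)=\partial_tu(\cdot,t)$. Theorem \ref{mainell} and a covering argument bound $u(\cdot,t)$ in $C^{2,\alpha}(B_{3/4})$, uniformly for $t\in[-\frac14,0]$.

For two such times $t,s$, the function $z=u(\cdot,t)-u(\cdot,s)$ satisfies $[z]_{C^\alpha(B_{3/4})}\leq C|t-s|$. In $B_{1/2}$, for $\rho\leq\frac14$,
\[
|D^2z|\leq|D^2z_\rho|+C\rho^\alpha\leq C|t-s|\rho^{\alpha-2}+C\rho^\alpha.
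\]
Taking $\rho=\frac12|t-s|^{1/2}$ gives the H\"older continuity of $D^2u$ in time.
\end{proof}

\begin{cor}
Under {\rm(H1)--(H3)}, every solution of $F(D^2u)-\partial_tu=0$ in $\R^n\times(-\infty,0]$ with $|u|\leq C(1+|x|^2+|t|)$ has the form $P(x)+tF(D^2P)$, with $P$ quadratic.
\end{cor}
\begin{proof}
Apply Theorem \ref{mainpar} to $R^{-2}u(Rx,R^2t)$ and let $R\to\infty$.
\end{proof}

\section{Singular solutions of equations with convex slices}\label{sec:ex}
Condition (H1) cannot be dropped from Theorem \ref{mainell}. Indeed, let $F$ be the smooth operator of \cite{NV}, which has a solution in $C^{1,1}\setminus C^2$. For large $C$, the operator $\min\{F,\tr+C\}$ has the same solution and satisfies (H2) and (H3). We now treat the other two conditions. The notation of this section is independent of the previous ones.

\begin{thm}\label{counter}
In some dimension $n$, each of the following occurs for a uniformly elliptic operator $F=\tr+G$, with $G$ quasiconcave, and a viscosity solution $u$ of \eqref{ell}.
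\begin{itemize}
\item[(i)] $G$ is semiconcave, and $u\notin C^{1,\alpha}(B_{1/2})$ for some $\alpha<1$. Here {\rm(H1)} and {\rm(H3)} hold.
\item[(ii)] $G$ is bounded above, and $u\notin C^{2,\alpha}(B_{1/2})$ for every $\alpha>0$. Here {\rm(H1)} and {\rm(H2)} hold.
\end{itemize}
\end{thm}

As in \cite{NV}, we construct $u$ first and read off the operator from its Hessians. At each scale, $u$ is close to a harmonic cubic, modulo quadratics. Some of these cubics are invariant under anisotropic dilations that amplify most second derivatives, and we pass slowly from one of them to the next. By a linear change of variables, it suffices to work with any constant coefficient elliptic operator $T$ in place of $\Delta$.

\subsection{A building block}
Write $\xi=(s,z,y)\in\R\times\R^7\times\R^{n-8}$. Let $E$ be a smooth, compact, uniformly convex body of revolution about the $s$-axis, generated by a planar curve independent of $n$, such that
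\[
E\cap\{|s|\leq\tfrac12\}=\{|s|\leq\tfrac12,\ |z|^2+|y|^2\leq(s+2)^2-1\}.
\]
Such a body exists because $\sqrt{(s+2)^2-1}$ has negative second derivative. We have $B_{1/2}\subset E$ and $\sqrt2E\subset B_{R_0}$ for an absolute constant $R_0\geq2$. Let $\varrho$ be the square of the gauge of $E$. It is uniformly convex. Fix a smooth $g$ with $g=-1$ on $(-\infty,1]$, $g=0$ on $[2,\infty)$, and $g'>0$ on $(1,2)$.

\begin{lemma}\label{brick}
Let $T=\Delta_z+T'$, where $T'$ is a second order operator in $(s,y)$ with constant nonnegative coefficient matrix. Let $P$ be a homogeneous cubic with $TP=0$. If $T'$ and $P$ are small, depending on $n$, there is a smooth function $b$ on $\R^n$ with the following properties.
\begin{itemize}
\item[(a)] $Tb=g(\tilde\varrho)$. Here $\tilde\varrho-\varrho$ is compactly supported in $\{1<\varrho<2\}=\{1<\tilde\varrho<2\}$, and $c_nI\leq D^2\tilde\varrho\leq C_nI$.
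\item[(b)] $|D^mb|\leq C_n(1+|\xi|)^{-5}$ for $m\leq5$.
\item[(c)] $b_{ss}\geq\frac16$ in $B_{1/2}$, and $|b_{ss}|\leq C_0(1+|\xi|)^{-5}$ with $C_0\geq1$ independent of $n$.
\item[(d)] The fourth order Taylor polynomial of $b$ at $0$ is $P$ plus a quadratic.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b^T=-\int_0^\infty e^{tT}g(\varrho)\,dt$, so that $Tb^T=g(\varrho)$. If $|T'|\leq1$, the heat kernel of $T$ centered at $\xi$ gives $B_{R_0}$ mass at most
\[
C\min\{1,t^{-7/2}\}\exp\big(-c((|\xi|-2R_0)^+)^2/t\big).
\]
The constants are absolute: use the Gaussian density in $z$ and a one-dimensional Gaussian tail in $(s,y)$. Integration in $t$ gives the decay bounds in (b) and (c) for $b^T$, since $\sup|\partial_{ss}g(\varrho)|$ does not depend on $n$. As $T'\to0$, all derivatives of $b^T$ converge uniformly to those of $b^0$, the Newtonian potential of $g(\varrho)$ in the variable $z$.

Now $g(\varrho)=-\int_1^2\mathbf1_{\sqrt tE}\,g'(t)\,dt$. For $\xi\in B_{1/2}$, the $z$-section of $\sqrt tE$ through $\xi$ is a ball of radius $R$, with $R^2=(s+2\sqrt t)^2-t-|y|^2$. Inside $B_R\subset\R^7$, the potential of $-\mathbf1_{B_R}$ is $R^2/10-|z|^2/14$. Therefore
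\[
b^0=\frac{s^2-|y|^2}{10}-\frac{|z|^2}{14}+\text{affine}\quad\text{in }B_{1/2}.
\]

Let $P^T$ be the sum of the Taylor terms of $b^T$ at $0$ of degrees three and four. Then $TP^T=0$, and $P^T\to0$ as $T'\to0$. Put $b=b^T+\chi(P-P^T)$, where $\chi$ is a cutoff equal to $1$ on $\{\varrho\leq\frac54\}$ and to $0$ on $\{\varrho\geq\frac74\}$. Then $Tb-g(\varrho)$ is small in $C^2$ and supported in $\{\frac54\leq\varrho\leq\frac74\}$. We define $\tilde\varrho=g^{-1}(Tb)$ on this set and $\tilde\varrho=\varrho$ elsewhere.
\end{proof}

\subsection{Construction of the solution}
Set $r=1/(8R_0)$ and $\gamma=1+1/(768C_0)$. Fix $J\geq5$ such that
\begin{equation}\label{gain}
\gamma^{J-2}r^2>1.
\end{equation}
Let $\R^n=X_1\oplus\dots\oplus X_J$, with coordinate blocks of dimension $2J-1$ and indices taken modulo $J$. The remaining parameters are chosen in the order $K,\kappa,\eta,N_1,N,\theta$. From now on, $c$ and $C$ depend only on $n$ and $K$.

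There are as many coordinates outside $X_j$ as there are pairs of distinct coordinates in $X_j$. Fix a bijection $i\mapsto\{i',i''\}$ between them and set
\[
\mathsf c_j(x)=\sum_{x_i\text{ outside }X_j}x_ix_{i'}x_{i''}.
\]
Every diagonal second order operator annihilates these cubics. Moreover, the linear map $x\mapsto D^2\mathsf c(x)$ is injective for each $\mathsf c=(1-t)\mathsf c_j+t\mathsf c_{j+1}$, $0\leq t<1$. To see this, suppose that $D^2\mathsf c(e)=0$, that is, $\partial_e\mathsf c=0$. The monomials of $\partial_e\mathsf c$ with both variables in $X_j$ show that $e\in X_j$. If $t>0$, then likewise $e\in X_{j+1}$, so $e=0$. If $t=0$, then $\partial_e(x_{i'}x_{i''})=0$ for all pairs, and again $e=0$. By compactness, these maps have left inverses of norm at most $C$.

Fix a seven-dimensional coordinate subspace $Z\subset X_1$, and let
\[
T=\Delta_Z+\theta\Delta_{Z^\perp}.
\]
Choose a unit vector $e_j\perp X_j+Z$ whose projection on each $X_i$, $i\neq j$, has squared length $1/(J-1)$. Put $S_j=I+(K-1)e_j\otimes e_j$ and $r_1=(r/K)^2$.

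The construction has steps $k=0,1,\dots$, grouped in stages of types $j=1,\dots,J$, repeated cyclically. Let $j(k)$ be the type of step $k$. A stage of type $j$ begins with $N$ steps in which
\[
D_k=rI\ \text{ on }X_j,\qquad D_k=\frac{r^2}\gamma I\ \text{ on }X_j^\perp,\qquad a_k=\frac{r^4}\gamma,\qquad P_k=0.
\]
It ends with $N_1$ steps in which
\[
D_k=r_1I,\qquad a_k=r_1^3,\qquad P_k=(\mathsf c_{j+1}-\mathsf c_j)/N_1.
\]
The cubics $\mathsf c^k=\mathsf c_1+\sum_{l<k}P_l$ lie on the segments considered above, and $\mathsf c^{k+1}(D_kx)=a_k\mathsf c^{k+1}(x)$. Define
\[
A_k=D_0\cdots D_{k-1},\qquad\sigma_k=a_0\cdots a_{k-1},\qquad\xi_k=S_{j(k)}A_k^{-1}x.
\]
In steps of the first kind, $S_j$ commutes with $D_k$ and $|\xi_{k+1}|\geq|\xi_k|/r$. In steps of the second kind, $|\xi_{k+1}|\geq r_1^{-1/2}|\xi_k|\geq|\xi_k|/r$.

Let $H_{k,i}$ be the eigenvalue of $\sigma_kA_k^{-2}$ on $X_i$. A step of the first kind multiplies it by $\gamma$ if $i\neq j(k)$, and by $r^2/\gamma$ if $i=j(k)$. A step of the second kind multiplies it by $r_1$. A full cycle therefore multiplies every $H_{k,i}$ by the same factor
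\[
\Gamma(N)=(\gamma^{J-2}r^2)^Nr_1^{JN_1}.
\]
In particular, the ratios $H_{k,i}/H_{k,1}$ are bounded above and below uniformly in $k$. We allow $N$ to be replaced by $0$ in any chosen cycles. By \eqref{gain}, we can fix $N$ with $\Gamma(0)<1<\Gamma(N)$.

In the variable $\xi_k$, the operator $\sigma_kT$ equals $H_{k,1}(\Delta_Z+T_k')$, and $T_k'\to0$ uniformly as $\theta\to0$. Let $b_k$ and $\tilde\varrho_k$ be given by Lemma \ref{brick} for $T'_k$, with axis $e_{j(k)}$ and cubic $\eta^{-1}P_k\circ S_{j(k)}^{-1}$. The lemma applies if $N_1$ is large and $\theta$ is small. Set
\[
u(x)=\mathsf c_1(x)+\eta\sum_{k\geq0}\sigma_kb_k(\xi_k).
\]
The series converges in $C^1$, because $a_k\|D_k^{-1}\|\leq r^2$.

In the rescaled variable $p=A_k^{-1}x$, put $\varrho_k(p)=\tilde\varrho_k(S_{j(k)}p)$. Let $\Omega_k=A_k\{\varrho_k\leq1\}$, $\Omega_{-1}=B_{R_0}$ and $U_k=A_k^{-1}\Omega_{k-1}$. The sets $\Omega_k$ decrease to $\{0\}$. Each $U_k$ is convex, contains $\{\varrho_k\leq2\}$, and has diameter at most $C$.

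\begin{lemma}\label{structure}
The function $u$ is $C^4$ away from the origin. For each $k$,
\[
u^k(p):=\sigma_k^{-1}u(A_kp)=\mathsf c^k(p)+\text{\rm a quadratic}+\eta V_k(p),
\]
where
\[
\|V_k\|_{C^4(U_k\cap\{\varrho_k\geq1/4\})}\leq C,\qquad\Delta V_k\geq c|D^2V_k|-C\quad\text{in }U_k\setminus\{0\},
\]
provided that $K$ is large depending on $n$.
\end{lemma}
\begin{proof}
Let $\tilde b_l$ be $b_l$ minus its fourth order Taylor polynomial. By Lemma \ref{brick}(d) and the invariance of the cubics, the decomposition holds with $V_k=V^-+V^+$, where
\[
V^-=\sum_{l<k}\frac{\sigma_l}{\sigma_k}\tilde b_l(\xi_l),\qquad V^+=\sum_{l\geq k}\frac{\sigma_l}{\sigma_k}b_l(\xi_l).
\]
Since $|D^m\tilde b_l|\leq C|\xi|^{5-m}$ and $\|D_l\|^5/a_l\leq\frac12$, we have $\|V^-\|_{C^4(U_k)}\leq C$.

On $\{\varrho_k\geq\frac14\}$ we have $|\xi_k|\geq\frac14$. There the derivatives of order at most four of the $l$th term of $V^+$ are bounded by
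\[
C|\xi_l|^{-5}\prod_{k\leq m<l}a_m\|D_m^{-1}\|^4\leq C2^{k-l}.
\]
Indeed, each step contributes a factor at most $\gamma^3r$ or $r_1^{3/2}$. This proves the $C^4$ assertions.

Now fix $p\neq0$, and let $L\geq k$ be the first index with $|\xi_L|\geq\frac12$. Put
\[
h_{l,i}=\frac{H_{l,i}}{H_{k,i}},\qquad\Sigma_i=\sum_{k\leq l<L,\ j(l)\neq i}h_{l,i},\qquad\Sigma=\sum_i\Sigma_i.
\]
The sequence $h_{l,i}$ starts at $1$, and its total increase up to $l=L$ is at most $(\gamma-1)\Sigma_i$. It is at least halved whenever $j(l)=i$. Hence
\[
h_{L,i}\leq1+(\gamma-1)\Sigma_i,\qquad\sum_{k\leq l<L}h_{l,i}\leq3(1+\Sigma_i).
\]
Since $|\xi_l|\geq\frac12r^{L-l}$ for $l\geq L$, we also have $\sum_{l\geq L}h_{l,i}(1+|\xi_l|)^{-5}\leq64h_{L,i}$. It follows that $|D^2V^+|\leq C(1+\Sigma)$.

The Laplacian of the $l$th term of $V^+$ is
\[
\frac{K^2}{J-1}\,\partial_{ss}b_l(\xi_l)\sum_{i\neq j(l)}h_{l,i},
\]
up to an error of at most $C_nK(1+|\xi_l|)^{-5}\sum_ih_{l,i}$. By Lemma \ref{brick}(c),
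\[
\Delta V^+\geq\frac{K^2}{J-1}\Big(\frac\Sigma6-64C_0\big(J+(\gamma-1)\Sigma\big)\Big)-C_nK(1+\Sigma).
\]
As $64C_0(\gamma-1)=\frac1{12}$, this is at least $\Sigma-C$ for $K$ large.
\end{proof}

\subsection{Construction of the operator}
\begin{proof}[Proof of Theorem \ref{counter}]
Away from the origin,
\begin{equation}\label{w}
w:=Tu=\eta\sum_kH_{k,1}\,g(\varrho_k(A_k^{-1}x)).
\end{equation}
The terms with index greater than $k$ are supported in $\{|\xi_k|\leq\frac18\}$, where $\varrho_k<\frac14$. The terms with index less than $k$ take their minimum values throughout $\Omega_{k-1}$.

\emph{Step 1: a supporting operator at each point.} Fix $x=A_kp\in\Omega_{k-1}\setminus\Omega_k$, so that $\varrho_k(p)>1$. Let $\Pi:\Sn\to\R^n$ be linear, with $\Pi D^2\mathsf c^k(q)=q$ and $\|\Pi\|\leq C$. For $\nu\in\R^n$, put
\[
\mathcal LM=\tr M-\kappa\,\nu\cdot\Pi M,\qquad\beta(q)=\kappa^{-1}\mathcal L\big(D^2u^k(q)-D^2u^k(p)\big).
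\]
Up to a constant, $\beta(q)=-\nu\cdot q+\frac\eta\kappa\mathcal LD^2V_k(q)$. We choose $\nu$ so that $p$ is a critical point of $\beta+\varrho_k$. This is a linear system of the form
\[
(I+O(\eta))\nu=D\varrho_k(p)+O(\eta/\kappa),
\]
so $|\nu|\leq C$ when $\eta\leq\kappa$ are small. Fix $\kappa$ so small that $\mathcal L$ is elliptic and $\mathcal LD^2V_k\geq c|D^2V_k|-C$ in $U_k\setminus\{0\}$.

Let $\chi$ be a cutoff equal to $0$ on $\{\varrho_k\leq\frac14\}$ and to $1$ on $\{\varrho_k\geq\frac12\}$. For $\eta/\kappa$ small, the function $\varrho_k-\nu\cdot q+\frac\eta\kappa\chi\,\mathcal LD^2V_k$ is convex on $U_k$. It therefore attains its minimum at $p$. For $q\in U_k\setminus\{0\}$ we conclude that
\begin{equation}\label{beta}
\beta(q)\geq\begin{cases}\varrho_k(p)-\varrho_k(q)&\text{if }\varrho_k(q)\geq\frac12,\\[2pt]
\frac14+c\eta|D^2V_k(q)|&\text{if }\varrho_k(q)<\frac12.\end{cases}
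\end{equation}

Let $\zeta$ be smooth and nondecreasing, with $\zeta(t)=0$ for $t\leq0$ and $\zeta(t)=t$ for $t\geq\frac14$. Define the nondecreasing function
\[
\psi_x(t)=\eta\big[g(\varrho_k(p))-g(\varrho_k(p)-t)\big]+C\zeta(t).
\]
We claim that, for $C$ large and every $x'=A_kq\in B_{R_0}\setminus\{0\}$,
\begin{equation}\label{supportw}
w(x)-w(x')\leq H_{k,1}\psi_x(\beta(q)).
\end{equation}
In the first case of \eqref{beta}, this follows from \eqref{w} and the monotonicity of $g$. In the second case,
\[
w(x)-w(x')\leq C\eta H_{k,1}(1+|D^2V_k(q)|)\leq CH_{k,1}\beta(q).
\]
If $q\notin U_k$, then \eqref{w} gives $w(x)-w(x')\leq\eta H_{k,1}g(\varrho_k(p))\leq H_{k,1}\inf\psi_x$. This proves \eqref{supportw}.

\emph{Step 2: the equation.} Put $\mathcal L_xM=\kappa^{-1}H_{k,1}\sigma_k^{-1}\mathcal L(A_kMA_k)$, where $k=k(x)$. These linear operators are elliptic and uniformly bounded. Define
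\[
G(M)=\inf_{x\in B_{R_0}\setminus\{0\}}\Big\{H_{k,1}\psi_x\Big(\frac{\mathcal L_x(M-D^2u(x))}{H_{k,1}}\Big)-w(x)\Big\}.
\]
By \eqref{supportw} and $\psi_x(0)=0$, we have $G(D^2u)=-w$ in $B_{R_0}\setminus\{0\}$. The functions in the infimum are uniformly Lipschitz, nondecreasing in $M$ and quasiconcave. So $G$ is finite and has the same properties, and $T+G$ is uniformly elliptic.

The equation $Tu+G(D^2u)=0$ also holds at the origin in the viscosity sense. Indeed, suppose that $u-\phi$ has a strict local extremum at $0$. Since $u\in C^1$, the nearby extrema of $u-\phi-\eps x_1$ are different from $0$, and they tend to $0$ with $\eps$.

\emph{Step 3: the two examples.} For (i), use $N$ in every cycle. Then $\inf_kH_{k,1}>0$. The functions defining $G$ have uniformly bounded second derivatives, so $G$ is semiconcave. After $m$ cycles, $A_k=\rho^mI$ for a fixed $\rho\in(0,1)$, and $w\leq-\eta\Gamma(N)^m$ in $B_{c\rho^m}\setminus\{0\}$. If $u$ were $C^{1,\alpha}$, mollifications of $w$ at scales comparable to $\rho^m$ would be $O(\rho^{m(\alpha-1)})$. This is impossible when $\rho^{\alpha-1}<\Gamma(N)$.

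For (ii), use $N$ in the $m$th cycle if $H_{k,1}<m^{-2}$ at its start, and use $0$ otherwise. Then $H_{k,1}$ is comparable to $m^{-2}$ throughout the $m$th cycle. Thus $w$ is bounded, and we may replace $G$ by $\min\{G,\sup|w|\}$. If step $k$ starts the $m$th cycle, then on $\partial\Omega_{k-1}$ the difference $w-\inf w=\eta\sum_{l\geq k}H_{l,1}$ is comparable to $1/m$. The diameter of $\Omega_{k-1}$ decays exponentially in $m$, and $w\to\inf w$ at the origin. Hence $w$ is not H\"older continuous.
\end{proof}

\begin{rem}
The dimension given by \eqref{gain} is large, and we have not tried to optimize it. We do not know the least dimension in which Theorem \ref{counter} holds.
\end{rem}

\end{document}
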